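\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title{Sharp Bounds on Leptonic $CP$ Violation at High Energy Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Majorana neutrinos the Jarlskog determinant can grow by an arbitrary
factor, vanish, or change sign between the weak and unification scales,
even for hierarchical masses. We measure $CP$ violation instead by the
distance of the mass matrix from the $CP$-conserving ones, and find the
optimal bounds on its running. They hold for all masses, angles and
phases, through seven loops in the Standard Model and to all orders in its
supersymmetric extension. In the Standard Model the normalized distance
changes by less than one part in $10^4$. We also determine how many
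$CP$-odd invariants must replace the determinant. Three suffice if the
neutrino masses are distinct and nonzero. For an unrestricted spectrum the
number is exactly four, because of a topological obstruction.
\end{abstract}

\maketitle

Neutrino oscillations \cite{SK} have made leptonic $CP$ violation an
experimental question. It is sought at low energies, whereas leptogenesis
\cite{FY} and unified models of flavor need it far above the weak scale.
One would like to know how much of it can be created or lost in between.

Let $E$ be the charged lepton Yukawa matrix and $M$ the neutrino mass
matrix. We work in the basis where $h\equiv EE^\dagger=\diag(h_1,h_2,h_3)$
with $h_1<h_2<h_3$. Greek indices label these flavors, and Latin indices
label the neutrino masses $m_i$. For a Hermitian matrix $Z$ define
\begin{equation}
T(Z)=\im\,(Z_{12}Z_{23}Z_{31}).
\end{equation}
With $H\equiv MM^\dagger$, the usual measure of $CP$ violation is
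\cite{Jarlskog}
\begin{equation}
\det C\equiv\det[H,h]=2i\,(h_2-h_1)(h_3-h_2)(h_1-h_3)\,T(H).
\label{detC}
\end{equation}
Here $|T(H)|=|J|\prod_{i<j}|m_i^2-m_j^2|$, and $J$ is the Jarlskog
invariant of the lepton mixing matrix.

Chiang \cite{Chiang}, extending an analysis of the quark sector
\cite{ADG}, evolved $\det C$ at one loop with the top Yukawa coupling
dominant. He considered the Standard Model (SM), the two Higgs doublet
model (THDM) and the minimal supersymmetric model (MSSM). For hierarchical
Dirac or Majorana neutrinos he found a change of at most a factor of ten
up to $10^{16}$ GeV. It is known, however, that Majorana phases feed into
the running of $J$ \cite{LMX}. The one-loop evolution of $J$ has been
integrated to first order in the $\tau$ Yukawa correction \cite{Zhang},
and coupled one-loop equations have been derived for the weak-basis
invariants \cite{YZ2,WYZ}. The equation for $M$ is known at two loops in
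the SM \cite{ILZ}. These works follow the evolution of a given mass
matrix. They do not bound the change in $CP$ violation uniformly over all
mass matrices.

We will obtain such a bound and show that it is optimal
[Eq.~(\ref{main})]. It turns a measurement of $J$ into a lower limit on
$CP$ violation at high scales [Eq.~(\ref{floor})]. We will also give a
condition under which the conclusion of Ref.~\cite{Chiang} holds for
$\det C$ itself [Eq.~(\ref{Tbound})], and find the smallest number of
$CP$-odd invariants that can take its place.

Two origins of neutrino mass will be considered: a Dirac Yukawa coupling
$N$, with $M=vN$, and the dimension-five operator left by the seesaw
mechanism, with $M=v^2\kappa=M^T$. The constant $v$ only fixes the units.
We work to first order in $N$ or $\kappa$, with no threshold between $M_Z$
and the scale $\mu$. The renormalization scheme is mass independent, and
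covariant under changes of flavor basis and under $CP$. The THDM is of
type II, with neutrinos coupled to the up-type doublet. Its quartic
couplings are taken to respect the Peccei--Quinn symmetry, so that
$\kappa$ mixes with no other operator. Soft phases in the MSSM are not
counted as part of the lepton sector. We set
$t=\ln(\mu/M_Z)/16\pi^2$.

Flavor covariance fixes the form of the renormalization group equations at
every loop order. A lepton doublet index can only be carried along a
string of matrices $h$, and all other couplings must appear in flavor
singlets. Thus $dh/dt$ is a polynomial in $h$, and $h$ stays diagonal. Its
three entries obey the same first-order equation and so never cross.

For Dirac neutrinos the same argument gives $dM/dt=\sum_a c_a h^aM$, with
singlet coefficients $c_a$ that may be complex. Hence $M(\mu)=RM(M_Z)$,
where $R$ is diagonal, invertible and independent of $M$. The entry
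$H_{\alpha\beta}$ is multiplied by $R_\alpha R_\beta^*$, so
\begin{equation}
T(H)_\mu=|\det R|^2\;T(H)_{M_Z}.
\label{dirac}
\end{equation}
The one-loop law \cite{Chiang,Zhang} therefore persists to all orders,
with the quark phase included: $\det C$ is multiplied by a positive factor
that does not depend on the neutrino parameters.

From now on the neutrinos are Majorana particles. Each of the two indices
of $M$ carries its own string, and lepton number forbids a term in $M^*$.
Thus
\begin{equation}
\frac{dM_{\alpha\beta}}{dt}=\Gamma_{\alpha\beta}M_{\alpha\beta},\qquad
\Gamma_{\alpha\beta}=\sum_{a,b\ge0}c_{ab}\,h_\alpha^a h_\beta^b,\qquad
c_{ab}=c_{ba},
\label{rge}
\end{equation}
with no sum on $\alpha,\beta$. The terms with $a=0$ or $b=0$ add up to an
expression of the form $\gamma_\alpha+\gamma_\beta$. Its imaginary part is
removed by a scale-dependent rephasing $M\to PMP$, with $P$ diagonal and
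unitary. In the MSSM there are no other terms, because the superpotential
runs only through wave function renormalization.

In the SM and THDM, terms with $a,b\ge1$ are allowed, and $c_{11}$ is
already nonzero at two loops in the SM \cite{ILZ}. By $CP$ covariance,
conjugating all couplings conjugates $c_{ab}$. So $\im c_{ab}$ is a
$CP$-odd polynomial flavor singlet. The traces of powers of $h$ are real,
and the lowest $CP$-odd singlet of the quark Yukawa matrices has degree
twelve \cite{JM}. An imaginary term with $a,b\ge1$ therefore has degree at
least $12+4=16$ in the Yukawa couplings. An $\ell$-loop term has degree at
most $2\ell$, so no such term occurs below eight loops. Up to a rephasing
we then have
\begin{equation}
M_{\alpha\beta}(\mu)=\rho_{\alpha\beta}\,M_{\alpha\beta}(M_Z),\qquad
\rho_{\alpha\beta}=\exp\int_0^t\re\Gamma_{\alpha\beta}\,dt'>0 .
\label{law}
\end{equation}
This holds to all orders in the MSSM, and for the equations through seven
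loops in the SM and THDM. In the last two it holds to all orders if the
quark phase is set to zero. The constancy of the phases of $M$ was known
at one loop \cite{CK,HT}, and from nonrenormalization in the MSSM
\cite{Chen}. In those cases $\rho_{\alpha\beta}$ factorizes as
$\rho_\alpha\rho_\beta$, a property that we will not need.

The leptons conserve $CP$ if and only if some rephasing makes $M$ real.
This suggests the measures
\begin{equation}
d=\min_P\|\im\,(PMP)\|,\qquad \chi=\frac{d}{\|M\|},
\label{measure}
\end{equation}
where the imaginary part is taken entry by entry and
$\|X\|^2={\rm Tr}\,XX^\dagger$. We write
$S\equiv\|M\|^2=\sum_i m_i^2$. The quantity $d$ is the distance from $M$
to the nearest $CP$-conserving matrix. It is independent of phase
conventions, and it vanishes exactly when $CP$ is conserved, whatever the
spectrum.

Let $\rho_+$ and $\rho_-$ be the largest and smallest of the six
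$\rho_{\alpha\beta}$, and let $\xi=\ln(\rho_+/\rho_-)$. Our main result is
that \emph{for every $CP$-violating $M$,}
\begin{equation}
\rho_-\le\frac{d(\mu)}{d(M_Z)}\le\rho_+,\qquad
e^{-\xi}\le\frac{\chi(\mu)}{\chi(M_Z)}\le e^{\xi},
\label{main}
\end{equation}
\emph{and none of the four constants can be improved.}

To prove it, note that Eq.~(\ref{law}) gives, for each fixed $P$,
\[
\|\im\,(PM(\mu)P)\|^2=\sum_{\alpha,\beta}\rho_{\alpha\beta}^2
\left[\im\,(PM(M_Z)P)_{\alpha\beta}\right]^2 .
\]
Bounding each $\rho_{\alpha\beta}$ by $\rho_\pm$ and minimizing over $P$
yields the first pair of inequalities. The ratio
$\|M(\mu)\|/\|M(M_Z)\|$ also lies between $\rho_-$ and $\rho_+$, which
yields the second.

For optimality, pick one of the six entries $(\alpha\beta)$ and take
$M=M_0+i\epsilon X$. Here $X$ is the symmetric matrix with $1$ in that
entry and $0$ elsewhere, while $M_0$ is real, with that entry zero and the
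other five nonzero. Clearly $d\le\epsilon\|X\|$. A minimizing $P$ must
therefore have phase factors $p_{\gamma\delta}=P_\gamma P_\delta$ equal to
$\pm1+O(\epsilon)$ on the other five entries. The identity
$p_{11}p_{23}=p_{12}p_{13}$ and its permutations then force the same on
the sixth. Hence $d/\epsilon\to\|X\|$ as $\epsilon\to0^+$. The matrix
$M(\mu)$ has the same form, so $d(\mu)/d(M_Z)\to\rho_{\alpha\beta}$. If
another entry $(\gamma\delta)$ is made to dominate $M_0$, the ratio of the
$\chi$'s approaches $\rho_{\alpha\beta}/\rho_{\gamma\delta}$. All four
constants are approached in this way.

The size of $\xi$ is set by the one-loop equation \cite{Antusch}, in which
$\Gamma_{\alpha\beta}=c_{00}+c\,(h_\alpha+h_\beta)$. If the $\tau$ Yukawa
coupling stays below $\bar y$, then at this order
\begin{equation}
\xi=2|c|\int_0^t(h_3-h_1)\,dt'\le0.41\,|c|\,\bar y^2
\qquad(M_Z\le\mu\le10^{16}\ {\rm GeV}).
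\label{xi}
\end{equation}
Table~\ref{tab} lists the results. Higher loops correct the value of $\xi$
by relative amounts of the order of a loop factor.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{l|ccc}
Model & SM & THDM & MSSM\\ \hline
$c$ & $-3/2$ & $1/2$ & $1$\\
$\bar y$ & $0.011$ & $0.11$ & $0.11$\\
bound on $\xi$ & $7.5\times10^{-5}$ & $2.5\times10^{-3}$
 & $5.0\times10^{-3}$\\
bound on $\xi$ for $\bar y=1$ & --- & $0.21$ & $0.41$\\
\end{tabular}
\end{ruledtabular}
\caption{Values of Eq.~(\ref{xi}). The SM value of $\bar y$ exceeds the
running coupling over the whole range \cite{XZZ}. The value $0.11$ is
appropriate to $\tan\beta=10$, as used in Ref.~\cite{Chiang}.}
\label{tab}
\end{table}

Two features of Eq.~(\ref{main}) deserve mention.
\begin{itemize}
\item No mass difference appears in it. It covers degenerate spectra,
where the mixing angles and $J$ run rapidly and an expansion in the $\tau$
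Yukawa coupling fails.
\item The large top quark, gauge and quartic contributions to $c_{00}$
rescale $d$ together with the neutrino masses and cancel in $\chi$. Even
for a $\tau$ Yukawa coupling of unity, Table~\ref{tab} limits the change
of $\chi$ to a factor of about $1.5$.
\end{itemize}

Oscillation data give a lower limit on $\chi$. For a Hermitian $Z$ with
eigenvalues $\lambda_i$, let
$o(Z)^2=|Z_{12}|^2+|Z_{23}|^2+|Z_{31}|^2$. We will use
\begin{equation}
o(Z)^2\le\frac16\sum_{i<j}(\lambda_i-\lambda_j)^2,\qquad
b_1a_2a_3+a_1b_2a_3+a_1a_2b_3\le\frac{|b|\,|a|^2}{\sqrt3}
\label{tools}
\end{equation}
for real three-vectors $a,b$. The first inequality holds because
$2\,o(Z)^2$ is at most the squared norm of the traceless part of $Z$. The
second follows from the Cauchy--Schwarz inequality and
$\sum_{i<j}a_i^2a_j^2\le|a|^4/3$.

Rephase $M$ so that $\|\im M\|=d$, and set $K=H^{1/2}$. Any two Hermitian
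matrices satisfy $\|\,|X|-|Y|\,\|\le\|X-Y\|$ \cite{AY}. Indeed, in terms
of their eigenvalues and eigenvectors,
$\|X-Y\|^2=\sum_{i,j}(x_i-y_j)^2|\langle x_i|y_j\rangle|^2$, and taking
absolute values of the eigenvalues increases no term. Apply this to
\[
X=\begin{pmatrix}0&M\\ M^*&0\end{pmatrix},\qquad
|X|=\begin{pmatrix}K&0\\ 0&K^*\end{pmatrix},\qquad Y=X^* .
\]
The result is $\|\im K\|\le d$. Now use
$|\sin(\phi_1+\phi_2+\phi_3)|\le\sum_k|\sin\phi_k|$ for the phases of
$K_{12},K_{23},K_{31}$, followed by Eq.~(\ref{tools}):
\[
|J|\prod_{i<j}|m_i-m_j|=|T(K)|
\le\frac{d}{\sqrt2}\,\frac{o(K)^2}{\sqrt3}
\le\frac{d}{6\sqrt6}\sum_{i<j}(m_i-m_j)^2 .
\]
Together with Eq.~(\ref{main}) this gives
\begin{equation}
\chi(\mu)\ \ge\ e^{-\xi}\,
\left.\frac{6\sqrt6\,|J|\prod_{i<j}|m_i-m_j|}
{\sqrt S\,\sum_{i<j}(m_i-m_j)^2}\right|_{M_Z}.
\label{floor}
\end{equation}
The unknown Majorana phases do not enter. For masses
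$(0,\,0.0087,\,0.050)$ eV in the SM, Eq.~(\ref{floor}) gives
$\chi(\mu)\ge1.2\,|J(M_Z)|$ at every scale up to $10^{16}$ GeV.

No bound like Eq.~(\ref{main}) exists for $\det C$. Consider the following
two-zero texture, whose $CP$ properties were studied in Ref.~\cite{SS},
with $a,b,b'>0$ and $\im u\ne0$:
\[
M=\begin{pmatrix}u&b&b'\\ b&0&a\\ b'&a&0\end{pmatrix}.
\]
Here $H_{12}=ub+ab'$, $H_{23}=bb'$ and $H_{31}=u^*b'+ab$, so that
$T(H)=abb'(b^2-b'^2)\im u$. Equation~(\ref{law}) preserves the texture and
gives
\begin{equation}
\frac{T(H)_\mu}{T(H)_{M_Z}}=\rho_{11}\rho_{12}\rho_{13}\rho_{23}\,
\frac{\rho_{12}^2b^2-\rho_{13}^2b'^2}{b^2-b'^2}.
\label{counter}
\end{equation}
The $\tau$ and $\mu$ Yukawa couplings differ, so
$\rho_{12}\ne\rho_{13}$. As $b/b'$ varies, this ratio takes the value
zero, every negative value, and arbitrarily large positive values. For any
fixed $b/b'$ we may choose $a\ll b^2/|u|\ll|u|$. The masses are then
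approximately $2abb'/(b^2+b'^2)$, $(b^2+b'^2)/|u|$ and $|u|$. A mass
hierarchy alone thus does not secure the conclusion of
Ref.~\cite{Chiang}.

What holds in general is an additive bound. Let
$\bar\rho^2=(\rho_+^2+\rho_-^2)/2$, and let $\Delta$ be the largest
mass-squared difference. With $\Delta$ and $S$ evaluated at $M_Z$,
\begin{equation}
\left|\bar\rho^{-6}\,T(H)_\mu-T(H)_{M_Z}\right|
\le\frac{(\Delta+S\tanh\xi)^3-\Delta^3}{27}.
\label{Tbound}
\end{equation}
To see this, write $H(\mu)=\bar\rho^2(H+Z)$, where $H$ and $M$ now refer
to $M_Z$ and
\[
Z_{\alpha\beta}=\sum_\gamma
\left(\frac{\rho_{\alpha\gamma}\rho_{\beta\gamma}}{\bar\rho^2}-1\right)
M_{\alpha\gamma}M_{\beta\gamma}^* .
\]
Each bracket is at most $\tanh\xi$ in modulus. Hence
$|Z_{\alpha\beta}|\le\sqrt{H_{\alpha\alpha}H_{\beta\beta}}\,\tanh\xi$, and
$o(Z)\le(S/\sqrt3)\tanh\xi$. The first inequality of Eq.~(\ref{tools})
gives $o(H)\le\Delta/\sqrt3$. Expand $T(H+Z)$ in $Z$ and apply the second
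inequality at each order. This bounds $|T(H+Z)-T(H)|$ by
$\{[o(H)+o(Z)]^3-o(H)^3\}/(3\sqrt3)$, and Eq.~(\ref{Tbound}) follows.

As an illustration take the SM, with $\Delta=2.5\times10^{-3}$ eV$^2$, a
solar splitting of $7.5\times10^{-5}$ eV$^2$, and
$S\le5\times10^{-3}$ eV$^2$. This includes both mass orderings with a
massless lightest neutrino. Then $T(H)$ scales as $\bar\rho^6$ with a
relative error below $6\times10^{-4}/|J|$, for all Majorana phases. The
multiplicative running used in Ref.~\cite{Chiang} is thus justified for
these spectra whenever $|J|\gg6\times10^{-4}$.

The measure $\chi$ is even under $CP$, whereas an asymmetry must be odd.
For Dirac neutrinos the one odd quantity $\det C$ detects all $CP$
violation, and we now ask how many are needed in the Majorana case. Fix
$h$. By an \emph{odd invariant} we mean a continuous real function with
$f(PMP)=f(M)$ and $f(M^*)=-f(M)$. Such a function is weak-basis invariant,
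because ordering the $h_\alpha$ fixes the basis up to rephasing. Every
$CP$-odd trace polynomial is an example. A set of odd invariants is
\emph{complete} if all its members vanish together only when $CP$ is
conserved.

For nondegenerate masses, Branco, Lavoura and Rebelo gave a complete set
of four \cite{BLR}. A set of three, one for each phase, was proposed in
Ref.~\cite{DKLT}. Yu and Zhou showed that it is not complete, and asked
whether the right number is three or four \cite{YZ1}. The triples they
examined work only below critical values of the lightest mass, and they
remarked, without proof, that no triple works in general. The sets of four
in Refs.~\cite{BLR,YZ1} vanish identically for $m_1=m_2=m_3$, where $CP$
can still be violated \cite{BRS}. Degenerate spectra have been treated
with separate sets \cite{YZ2}. They matter here because masses that are
split at $M_Z$ may be degenerate at $\mu$.

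The answer depends on which spectra are admitted. \emph{Three odd
invariants suffice on the set of all matrices with distinct nonzero
masses. On the set of all matrices, four suffice and three never do.}

For distinct nonzero masses, go temporarily to the basis where $M$ is
diagonal and positive, with ordered entries. Denote the off-diagonal
entries $(23),(31),(12)$ of $EE^\dagger$ in that basis by
$z_k=p_k+iq_k$, $k=1,2,3$. The basis is unique up to signs, which can
only reverse two of the $z_k$ at once. $CP$ conjugates the $z_k$, and it
is conserved when such signs can undo this. That means that all the $z_k$
are real, or one is real and two are imaginary, with zero counting as
either. Take the odd invariants
\begin{equation}
p_1q_1-p_2q_2,\qquad p_2q_2-p_3q_3,\qquad
\prod_k(p_k+q_k)-\prod_k(p_k-q_k).
\label{three}
\end{equation}
If the first two vanish, then $(p_k+q_k)^2-(p_k-q_k)^2=4p_kq_k$ has the
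same value for all $k$. Were this value nonzero, the two products would
have different moduli. So if all three invariants vanish, each $z_k$ is
real or imaginary. The products are then equal only if some $z_k$ is zero
or an even number of them are imaginary. In either case $CP$ is conserved.

For an arbitrary spectrum we return to the basis where $h$ is diagonal.
For $\{\alpha,\beta,\gamma\}=\{1,2,3\}$ with $\alpha<\beta$, consider the
rephasing invariant monomials \cite{SS}
\begin{equation}
A_\gamma=M_{\alpha\alpha}M_{\beta\beta}M_{\alpha\beta}^{*2},\qquad
B_\gamma=M_{\gamma\gamma}M_{\alpha\beta}
 M_{\alpha\gamma}^*M_{\beta\gamma}^*,\qquad
D_\gamma=M_{\alpha\alpha}M_{\beta\beta}^*
 M_{\beta\gamma}^2M_{\alpha\gamma}^{*2}.
\end{equation}
By Eq.~(\ref{law}) the running multiplies each of them by a positive
number, as it does $\det C$ in the Dirac case. We claim that the following
set is complete:
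\begin{equation}
\begin{aligned}
F_1&=\im\,[S(A_1+B_1)+D_1],&\qquad F_3&=\im\,[SA_3+D_3],\\
F_2&=\im\,[S(A_2-B_2)+D_2],& F_4&=\im B_3 .
\end{aligned}
\label{four}
\end{equation}

Suppose that all four vanish. If the off-diagonal entries of $M$ are all
nonzero, rephase them to be positive. Then $F_4=0$ makes $M_{33}$ real.
With $y_\alpha=\im M_{\alpha\alpha}$, the equations $F_1=F_2=0$ become
\[
r_0\,y_1+r_1M_{33}\,y_2=0,\qquad r_2M_{33}\,y_1-r_0\,y_2=0,
\]
where $r_0=SM_{12}M_{13}M_{23}$, $r_1=SM_{23}^2+M_{12}^2M_{13}^2$ and
$r_2=SM_{13}^2+M_{12}^2M_{23}^2$ are positive. The determinant
$-r_0^2-r_1r_2M_{33}^2$ is negative. Hence $y_1=y_2=0$ and $M$ is real.

If instead some off-diagonal entry $M_{\alpha\beta}$ is zero, only
$A_\alpha$, $A_\beta$ and $D_\gamma$ can be nonzero. They occur in
different $F$'s, so each is real. When
$M_{\alpha\gamma}M_{\beta\gamma}\ne0$, make these two entries positive.
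The three conditions then say that $M_{\alpha\alpha}$, $M_{\beta\beta}$
and $M_{\gamma\gamma}^*$ lie on one line through the origin of the complex
plane. A rephasing with $P_\alpha=P_\beta=P_\gamma^*$ rotates that line
onto the real axis and leaves the off-diagonal entries fixed. When just
one off-diagonal entry is nonzero, the reality of the corresponding $A$
lets us make its $2\times2$ block real in the same way, and the remaining
flavor is rephased separately. A diagonal $M$ can always be made real.
This proves the claim.

It remains to exclude three. Suppose that $f=(f_1,f_2,f_3)$ were complete.
Then $g=f/|f|$ would map the $CP$-violating matrices continuously to the
unit sphere, with $g(PMP)=g(M)$ and $g(M^*)=-g(M)$. Let $O$ be the
octahedral surface $|x_1|+|x_2|+|x_3|=1$, oriented outward, and let
$w(x)=|x|+ix$. For each choice of signs $\eta=(\eta_1,\eta_2,\eta_3)$
define a family of matrices on $O$ by
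\begin{equation}
M^\eta(x)=\begin{pmatrix}
\eta_1&w(x_3)&w(x_2)\\ w(x_3)&\eta_2&w(x_1)\\ w(x_2)&w(x_1)&\eta_3
\end{pmatrix}.
\end{equation}
All of them violate $CP$, since
$\im A_\gamma=-2\eta_\alpha\eta_\beta x_\gamma|x_\gamma|$. Let $n_\eta$ be
the degree, or winding number, of the map $x\mapsto g(M^\eta(x))$, and put
$n=n_{+++}$. This map is odd, because $M^\eta(-x)=M^\eta(x)^*$. Borsuk's
theorem states that a continuous odd map of a sphere to itself has odd
degree \cite{Hatcher}. So $n$ is odd. We reach a contradiction by
computing $n_\eta$ in two ways.

First, deform each $w(x_\gamma)$ linearly to $1+ix_\gamma$. The real part
stays positive when $x_\gamma\ne0$, so $\im A_\gamma\neq0$ there and $CP$
remains violated. Put $\theta_\gamma=\arctan x_\gamma$ and
$\phi_\gamma=\theta_\gamma-\theta_\alpha-\theta_\beta$. The rephasing
$P_\gamma=e^{i\phi_\gamma/2}$ makes the off-diagonal entries positive and
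the diagonal ones equal to $\eta_\gamma e^{i\phi_\gamma}$. We have
$|\phi_\gamma|\le1$ and $\phi_\alpha+\phi_\beta=-2\theta_\gamma$, so the
three numbers $\sin\phi_\gamma$ never vanish together. A matrix with
positive off-diagonal entries and a nonreal diagonal violates $CP$, since
some $\im B_\gamma$ is nonzero. We may therefore go on to deform the
off-diagonal entries to $1$ and the real parts of the diagonal to $0$. Our
map has now become
\[
x\mapsto G(\eta_1\sin\phi_1,\,\eta_2\sin\phi_2,\,\eta_3\sin\phi_3),
\]
where $G$ is a continuous map from $\mathbb R^3\setminus\{0\}$ to the
sphere that does not depend on $\eta$. Degrees multiply under composition
and a reflection has degree $-1$. Hence
\begin{equation}
n_\eta=\eta_1\eta_2\eta_3\,n .
\label{deg1}
\end{equation}

Second, let $g_\pm(x)$ be the value of $g$ on the matrix with unit
diagonal and off-diagonal entries $\pm w(x_\gamma)$, with the same sign
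for all three. Both maps are odd, and $g_+$ has degree $n$. A rephasing
can reverse the signs of any two off-diagonal entries while fixing the
diagonal. On an edge of $O$ one of the three entries is zero, so $g_+=g_-$
there.

Label the eight faces of $O$ by the signs
$\sigma_\gamma={\rm sgn}\,x_\gamma$. Glue two copies of the face $\sigma$
along their boundary to form a sphere. Use $g_-$ on one copy, and $g_+$ on
the other with its orientation reversed. Call the degree of this map
$e_\sigma$. Replacing $g_+$ by $g_-$ on the face $\sigma$ adds the integer
$e_\sigma$ to the degree of a map on $O$. Moreover $e_{-\sigma}=e_\sigma$,
since $g_\pm$ are odd and inversion reverses the orientation of both $O$
and the target sphere. Write $e_\gamma$ for the common value on the two
faces where $\sigma_\gamma$ differs from the other two signs.

Now take $\eta=(-1,1,1)$. Rephase with $P=\diag(i,1,1)$, and substitute
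$(x_1,x_2,x_3)\to(x_1,-x_2,-x_3)$. The substitution is a rotation and does
not affect the degree. Since $iw(-x)=({\rm sgn}\,x)\,w(x)$, we obtain the
matrix with unit diagonal and off-diagonal entries $w(x_1)$,
$\sigma_2w(x_2)$, $\sigma_3w(x_3)$. Its image under $g$ is $g_+$ on the
faces with $\sigma_2=\sigma_3$, and $g_-$ on the four faces with
$\sigma_2\ne\sigma_3$. Therefore
\begin{equation}
n_{-++}=n+2(e_2+e_3).
\label{deg2}
\end{equation}
Comparison with Eq.~(\ref{deg1}) gives $n=-(e_2+e_3)$. The same argument
for the other two flavors gives $n=-(e_1+e_3)$ and $n=-(e_1+e_2)$. The sum
of the three relations is
\[
3n=-2(e_1+e_2+e_3),
\]
which is impossible for odd $n$. Thus every triple of odd invariants,
polynomial or not, vanishes on some $CP$-violating mass matrix.

These results concern the light leptons below the seesaw scale. A model of
leptogenesis must reproduce their mass matrix at that scale, and so must
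satisfy Eq.~(\ref{floor}) there. The heavy neutrinos carry further phases
that $M$ does not determine, and we make no claim about the size of the
lepton asymmetry. If the heavy neutrinos decouple at several scales, the
bounds apply below the lowest threshold.

In summary, $\det C$ is renormalized multiplicatively to all orders for
Dirac neutrinos, but for Majorana neutrinos it obeys only an additive
bound. Exactly four odd invariants are needed to take its place for all
spectra. The normalized distance from $CP$ conservation changes by at most
the optimal factor $e^{\pm\xi}$, for any masses, angles and phases. In the
SM this is less than one part in $10^4$ between the weak and unification
scales.

\end{document}
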